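\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\x}{\mathbf{x}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\mon}{\overline{M}_{0,n}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\init}{in}

\title[Double Hurwitz cycles in characteristic $p$]{Rational Double Hurwitz Cycles in Positive Characteristic: Chambers, Wall Crossings and Tropical Weights}
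\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertram, Cavalieri and Markwig showed that complex rational double Hurwitz cycles are piecewise polynomial in the ramification data. We extend their theorem to every characteristic $p$, for covers of any degree, cycles of any dimension, and tame or wild ramification. The cycles are homogeneous and piecewise polynomial on each residue class modulo $p$. They are computed by an explicit tropical cycle, whose weights involve dimensions of spaces of $SL_2$-invariants. The complex wall crossing formula survives at the walls whose equation is nonzero modulo $p$, and new walls appear. In genus at least two the analogous polynomiality statement is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Prescribing the orders of the zeros and poles of a rational function, together with some of its other branch points, cuts out a locus in the moduli space of pointed rational curves. Over $\mathbb{C}$ the class of this locus is found by degenerating the target. In characteristic $p$ a cover may become inseparable in such a degeneration, and the class changes. In this paper we determine it.

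\subsection{Summary}

Let $\x=(x_1,\dots,x_n)$ be integers with sum zero, and write $x_I=\sum_{i\in I}x_i$. Bertram, Cavalieri and Markwig \cite{BCM} proved that the $k$-dimensional complex Hurwitz cycle in $\mon$ is a homogeneous polynomial of degree $n-3-k$ on each chamber of the arrangement $\{x_I=0\}$. They also gave a tropical model and a wall crossing formula.

We prove that in characteristic $p$ the Hurwitz cycle is again piecewise polynomial, homogeneous of degree $n-3-k$, once $\x$ is confined to a residue class modulo $p$ (Theorem \ref{thm:poly}). The only class excluded is $\x\equiv0$, where all covers are inseparable. The arrangement has to be enlarged by hyperplanes $s'x_I=sx_J$, for disjoint sets $I,J$ with $x_I\equiv x_J\equiv 0$. Walls of this kind do occur, even when every $x_i$ is prime to $p$ (Proposition \ref{prop:new}).

On the tropical side, a tree now carries two piecewise linear functions: the tropical cover, and a function that measures inseparability. We compute the weights of the resulting fan (Theorem \ref{thm:weights}). For odd $p$, an inseparable vertex contributes a factorial times the dimension of a space of $SL_2$-invariants. This gives a combinatorial rule for every Hurwitz cycle (Corollary \ref{cor:corr}), which reduces to the formula of \cite{BCM} when no proper subsum of $\x$ is divisible by $p$.

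The wall crossing formula of \cite{BCM} holds unchanged at the wall $x_I=0$ if $x_I$ is prime to $p$ on the residue class (Theorem \ref{thm:wc}), and can fail otherwise. Finally, Theorem \ref{thm:poly} does not extend to any genus $g\geq2$, whatever period and chambers one allows (Proposition \ref{prop:genus}). Hurwitz curves in $\overline{M}_{0,5}$ serve as our running example.

\subsection{Context, Motivation and further directions}

In characteristic zero the theory has grown in several directions. Hampe \cite{Ha} studied the structure of tropical Hurwitz cycles. Higher genus and pluricanonical versions appear in \cite{CMR,CMS}. The double ramification cycle is polynomial by work of Pixton--Zagier and of Spelier (see \cite{Sp}), and admissible cover cycles are compared with stable map cycles in \cite{NSS}.

Much less is known when $p$ does not exceed the degree. Osserman \cite{Os} and Bouw--Osserman \cite{BO} computed families of Hurwitz numbers with three and four branch points. We know of no earlier computation of positive-dimensional double Hurwitz cycles with fixed branch points in this range.

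Our method borrows from the study of wild covers. Describing inseparable reduction by logarithmic and exact forms, and patching such forms along annuli, goes back to Henrio's Hurwitz trees \cite{He}; see also \cite{BT}. Our function $\delta$ is the different function of Cohen--Temkin--Trushin \cite{CTT}. Hippold \cite{Hi1,Hi2} uses these ideas to compactify wild Hurwitz spaces and proves smoothness of moduli of exact forms; Lemma \ref{lem:rigid} is a result of this kind. The vertex counts in Section \ref{sec:trop} have complex analogues in \cite{Su,CP,BR}, the last of which also involves $SL_2$. We obtain them by the tropical WDVV method of \cite{GM}.

Some questions remain open. We give no product formula at the walls not covered by Theorem \ref{thm:wc}, although the jumps there can be computed from Corollary \ref{cor:corr}. We do not decide which of the new hyperplanes are needed for a given $k$, and we do not treat genus one.

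\section{Background and Notation}

We work over an algebraically closed field $\Bbbk$ of characteristic $p>0$. Chow groups have rational coefficients.

\subsection{Moduli Spaces of Curves and Critical Points}

The Chow ring of $\mon$ is generated by the boundary divisors $\Delta_I$ and satisfies Poincar\'e duality \cite{Ke}. The stratum of a tree $\Gamma$ is $\Delta_\Gamma$, and $\boxtimes$ is the pushforward of a product under a gluing map.

Fix $n\geq3$ and a nonzero $\uu\in\mathbb{F}_p^n$ with sum zero. Let $\cH\subset\Z^n$ be the lattice of vectors with sum zero, and $\cH_\uu$ the set of those congruent to $\uu$. An index $i$ is \emph{tame} if $u_i\neq0$, and \emph{wild} otherwise. Let $r+2$ be the number of tame indices. For $\x\in\cH_\uu$ and $(y_1,\dots,y_n)\in M_{0,n}$ put
\[
f=\prod_i(z-y_i)^{x_i},\qquad \omega=\frac{df}{f}=\sum_i\frac{u_i\,dz}{z-y_i}.
\]
The form $\omega$ has $r$ zeros and depends only on $\uu$. Let $U$ be the space of configurations $(y_1,\dots,y_n,q_1,\dots,q_r)$ on $\PP^1$ in which only the $q$'s may coincide. Let $Z\subset U$ be the subscheme where $\sum q_i$ is the zero divisor of $\omega$. It is open and dense in a finite flat cover of $M_{0,n}$ of degree $r!$. We write $\st$ for the map forgetting the $q$'s.

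The $(p-1)$-st derivative of $z^{s-1}$ is $-z^{s-p}$ if $p\mid s$, and zero otherwise. So a rational form $\theta\,dz$ is exact if and only if $\theta^{(p-1)}=0$, while $\omega=\theta\,dz$ satisfies
\begin{equation}\label{eq:ode}
\theta^{(p-1)}=-\theta^p.
\end{equation}

\subsection{Tropical Geometry}

Let $K$ be the field of Hahn series in $\pi$ over $\Bbbk$ with real exponents. A \emph{type} $\Theta$ is a tree with $n$ labelled ends and with labels $q_1,\dots,q_r$ placed on its vertices. Vertices have valence at least two, and those of valence two must carry a label. We use the following standard facts, which do not depend on the characteristic.

\begin{itemize}
\item[(T1)] $U$ is closed in its intrinsic torus. Its tropicalization is a unimodular fan with one cone for each type, whose coordinates are the lengths $\ell_e$ of the bounded edges. The closure of $U$ in the toric variety is the Hassett space with $n$ heavy and $r$ light points \cite{CHMR}. Hence the initial degeneration $\init_\ell U$ parameterizes nodal curves of the type of $\ell$, together with the leading coefficients $\nu_e\in\Bbbk^*$ of the smoothing parameters of the nodes.
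\item[(T2)] The tropicalization $\cZ$ of $Z$ is balanced, of pure dimension $n-3$. Its weight at a general point $\ell$ counts the components of $\init_\ell Z$ with multiplicity. If a smooth complete fan has a subfan with support $\cZ$, then the closure $\overline Z$ meets exactly the orbits of that subfan, and meets them properly \cite[Chapters 3 and 6]{MS}.
\item[(T3)] Let $D_1,\dots,D_k$ be toric divisors with piecewise linear functions $\varphi_1,\dots,\varphi_k$, and let $\dim\sigma=n-3-k$. The degree of $D_1\cdots D_k\cdot[\overline Z]\cdot[V(\sigma)]$ is the weight of $\sigma$ in the tropical product $\varphi_1\cdots\varphi_k\cdot\cZ$ \cite{AR,Ka}.
\item[(T4)] Let a lattice map $L$ to $\Z^c$ define a morphism from a smooth complete toric variety to $\PP^c$. For general $\tau\in\R^c$, the pullback of a point is $\sum|\det(L|_\sigma)|\,[V(\sigma)]$, summed over the $c$-dimensional cones with $\tau\in L(\sigma)$ \cite{FS}.
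\end{itemize}

We write $\ft$ for the map to the tropical moduli space $\mathcal{M}_{0,n}$. The function of $\Delta_I$, and also its pullback under $\ft$, is denoted $\varphi_I$.

\subsection{Combinatorial Set-Up}

\begin{defn}
The \emph{walls} for $\uu$ are the following hyperplanes in $\cH\otimes\R$.
\begin{enumerate}
\item $W_I=\{x_I=0\}$, where $2\leq|I|\leq n-2$ or $I$ consists of one wild index.
\item The \emph{slope walls} $\{s'x_I=sx_J\}$. Here $I,J$ are nonempty, disjoint and not complementary, $u_I=u_J=0$, and $s,s'$ are integers prime to $p$ with $|s|,|s'|<n$.
\end{enumerate}
The components of the complement of the walls are the \emph{chambers}.
\end{defn}

Let $v$ be a vertex of a type, and $r_v$ the number of labels on it. For a flag $h$ at $v$, let $I(h)$ be the set of ends beyond $h$, and put
\[
w_h=x_{I(h)},\quad u_h=u_{I(h)},\quad s_h=1+\#\{\text{labels beyond }h\}-\#\{\text{tame ends beyond }h\}.
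\]
The two flags of an edge have opposite $w$ and opposite $s$. Moreover $|s_h|<n$, and
\begin{equation}\label{eq:deg}
r_v+\sum_{h\text{ at }v}(s_h-1)=-2.
\end{equation}
A flag or edge is \emph{tame} if $u_h\neq0$, and a vertex is \emph{tame} if it has a tame flag. All others are \emph{wild}. Every tame vertex is joined to a tame end by tame edges.

\begin{defn}
Let $\sigma_\Theta$ be the cone of lengths $\ell\geq0$ for which some function $\delta$ on the tree has slopes $s_h$ and vanishes on all tame ends. The type $\Theta$ is \emph{admissible} if
\begin{enumerate}
\item $s_h=0$ for tame flags and $p\nmid s_h$ for wild flags;
\item for some strictly positive $\ell\in\sigma_\Theta$, the function $\delta$ is positive at all wild vertices.
\end{enumerate}
\end{defn}

In an admissible type $\delta$ vanishes at tame vertices, so no wild edge joins two of them. The lengths of the tame bounded edges and the values of $\delta$ at the wild vertices are coordinates on $\sigma_\Theta$.

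\section{Hurwitz Loci and Classes}

Throughout, $0\leq k\leq n-3$, and $j=n-2-k$ is the number of branch points that we fix.

\begin{defn}
For $\x\in\cH_\uu$ and $j\leq r$, let $\br:Z\to\mathbb{G}_m^{j-1}$ have coordinates $f(q_i)/f(q_1)$, for $2\leq i\leq j$. The \emph{Hurwitz cycle} is
\[
\bH_k(\x)=\frac{1}{(r-j)!}\,\st_*\big[\overline{\br^{-1}(t)}\big]\in A_k(\mon),\qquad t\text{ general}.
\]
For $j>r$ there are too few critical points, and $\bH_k(\x)=0$.
\end{defn}

The factorial undoes the labelling of the free critical points. The fixed ones stay marked, as in \cite{BCM}.

\begin{thm}\label{thm:poly}
For every $p$, $\uu$, $k$ and every chamber $\mathfrak{c}$, the function $\x\mapsto\bH_k(\x)$ on $\mathfrak{c}\cap\cH_\uu$ is a homogeneous polynomial of degree $n-3-k$ with coefficients in $A_k(\mon)$.
\end{thm}

We deduce the theorem from four lemmas. The first two describe $\cZ$ as a set.

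A \emph{local form} at a vertex $v$ consists of distinct points $y_h\in\PP^1$ indexed by the flags at $v$, points $q_i\neq y_h$ indexed by its labels, and a form $\eta_v$ with divisor
\begin{equation}\label{eq:div}
\sum(s_h-1)\,y_h+\sum q_i.
\end{equation}
We require $\eta_v=\sum u_h\,dz/(z-y_h)$ if $v$ is tame, and $\eta_v$ exact if $v$ is wild. Let $S_v$ be the scheme of configurations, up to isomorphism, that carry a local form.

In a local coordinate $\zeta_h$ at $y_h$, write $\eta_v=(c_h\zeta_h^{s_h}+\cdots)\,d\zeta_h/\zeta_h$. A bounded edge $e=\{h,h'\}$ corresponds to an annulus on which $\zeta_h\zeta_{h'}=\nu_e\pi^{\ell_e}$ to leading order. We say that local forms \emph{match} if
\begin{equation}\label{eq:match}
c_{h'}=-c_h\nu_e^{s_h}\quad\text{for every bounded edge }e.
\end{equation}

\begin{lemma}\label{lem:red}
Let a point of $Z(K)$ have type $\Theta$ and lengths $\ell$. Then $\Theta$ is admissible, $\ell\in\sigma_\Theta$, and the forms $\pi^{-\delta(v)}\omega$ reduce to matching local forms.
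\end{lemma}

\begin{proof}
For a vertex $v$, choose a coordinate $z$ that reduces to a coordinate on the corresponding component, with no special point at infinity. Write $\omega=c\prod(z-q_i)\prod_{\rm tame}(z-y_i)^{-1}dz$, and let $\delta(v)$ be the valuation of $c$. The reduction $\eta_v=\theta_v\,dz$ of $\pi^{-\delta(v)}\omega$ has divisor \eqref{eq:div}. On the annulus of an edge, the dominant term of $\omega$ is $\pi^{\delta(v)}c_h\zeta_h^{s_h}d\zeta_h/\zeta_h$. Rewriting it in terms of $\zeta_{h'}$ shows that $\delta$ has slope $s_h$, and gives \eqref{eq:match}.

By its partial fraction expansion, $\omega$ itself reduces to $\sum u_h\,dz/(z-y_h)$. If $v$ is tame this is nonzero, so it equals $\eta_v$ and $\delta(v)=0$. If $v$ is wild then $\delta(v)>0$, and dividing \eqref{eq:ode} by $\pi^{\delta(v)}$ gives $\theta_v^{(p-1)}=0$.

Finally, if $p\mid s_h$ then $\theta_v^{(p-1)}$ has order $s_h-p$ at $y_h$. So $v$ is tame, and \eqref{eq:ode} for $\theta_v$ forces $s_h=0$. This happens exactly at the tame flags.
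\end{proof}

\begin{lemma}\label{lem:lift}
Let $\Theta$ be admissible and $\ell\in\sigma_\Theta$ strictly positive. Any local forms and constants $\nu_e$ satisfying \eqref{eq:match} arise from a point of $Z(K)$ with lengths $\ell$.
\end{lemma}

\begin{proof}
Every $\eta_v$ has a pole, so every wild vertex has a flag of negative slope. Hence $\delta>0$ at wild vertices. If $v$ is wild, write $\eta_v=dF_v$ with $F_v$ regular wherever $\eta_v$ is, and put $f_v=1+\pi^{\delta(v)}F_v$. If $v$ is tame, put $f_v=\prod(z-y_h)^{w_h}$.

Let $X_v$ be the analytic line $\PP^1_K$ minus a closed disc of radius slightly less than $1$ around each $y_h$ belonging to a bounded edge. On $X_v$ the form $df_v/f_v$ has the same zeros and poles as $\eta_v$. We put it in normal form on the thin annulus of $X_v$ around $y_h$. Write $s=s_h$, and let $\varepsilon$ stand for a function of absolute value less than $1$ on that annulus.

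If $h$ is tame, $f_v$ is a constant times $\zeta_h^{w_h}(1+\varepsilon)$. If $h$ is wild, the terms of order less than $s$ in the expansion of $f_v$ at $y_h$ form a $p$-th power. Dividing by it leaves $1+\pi^{\delta(v)}s^{-1}c_h\zeta_h^s(1+\varepsilon)$. The exponent $w_h$, respectively $s$, is prime to $p$, so we can absorb a root of $1+\varepsilon$ into $\zeta_h$. Then $df_v/f_v$ equals
\[
u_h\,d\zeta_h/\zeta_h,\qquad\text{respectively}\qquad d\log\big(1+\pi^{\delta(v)}s^{-1}c_h\zeta_h^s\big).
\]
This form extends without zeros or poles to the annulus $|\pi^{\ell_e}|<|\zeta_h|<1$, because $\delta>0$ inside a wild edge. By \eqref{eq:match}, the substitution $\zeta_h\zeta_{h'}=\nu_e\pi^{\ell_e}$ turns it into the normal form at $h'$.

Glue the $X_v$ to these annuli. The result is a proper curve whose reduction is a tree of lines, so it is $\PP^1_K$. It carries a form whose only poles are simple poles with residues $u_i$ at the tame marked points. This form must be $\omega$.
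\end{proof}

Thus $\cZ$ is the union of the cones $\sigma_\Theta$ of the admissible types with all $S_v$ nonempty. The equations of $\sigma_\Theta$ are compatible with contracting edges, so these cones form a fan. We always use this fan structure. It does not depend on $\x$.

The valuation of $f$ is a function $\alpha$ on the tree with slopes $w_h$. So $\br$ is the monomial map with tropicalization $L_\x=(\alpha(q_i)-\alpha(q_1))_{2\leq i\leq j}$, which is linear in $\x$. For a cone $\sigma$ of dimension $j-1$, let $\det_\sigma(\x)$ be the determinant of $L_\x$ on the lattice of $\sigma$. It is homogeneous of degree $j-1=n-3-k$.

\begin{lemma}\label{lem:formula}
For each $(j-1)$-dimensional cone $\sigma$ of $\cZ$ there is a unique class $B_\sigma\in A_k(\mon)$ such that, for all $I_1,\dots,I_k$,
\begin{equation}\label{eq:B}
\deg(\Delta_{I_1}\cdots\Delta_{I_k}\cdot B_\sigma)=\text{weight of $\sigma$ in }\varphi_{I_1}\cdots\varphi_{I_k}\cdot\cZ.
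\end{equation}
The class $B_\sigma$ is effective. For every $\x\in\cH_\uu$ and general $\tau\in\R^{j-1}$,
\begin{equation}\label{eq:formula}
\bH_k(\x)=\frac{1}{(r-j)!}\sum_{\sigma:\ \tau\in L_\x(\sigma)}|{\det}_\sigma(\x)|\,B_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness is Poincar\'e duality. Choose a smooth complete fan that contains a subdivision of $\cZ$ and on which $L_\x$ defines a morphism to $\PP^{j-1}$. By (T1), $\st$ extends to $\overline Z$. For a $(j-1)$-dimensional cone $\sigma'$ of the subdivision put $B_{\sigma'}=\st_*([\overline Z]\cdot[V(\sigma')])$. This class is effective by (T2), and satisfies \eqref{eq:B} by (T3).

The $\varphi_I$ are linear on the cones of $\cZ$, so the tropical product can be computed without subdividing. Let $\sigma$ be the smallest cone of $\cZ$ containing $\sigma'$. It follows that $B_{\sigma'}$ depends only on $\sigma$, and vanishes unless $\dim\sigma=j-1$. This defines $B_\sigma$.

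For dimension reasons, a general fiber of $\overline Z\to\PP^{j-1}$ has no component outside $Z$. Now intersect (T4) with $[\overline Z]$ and push forward.
\end{proof}

Call $\x\in\cH\otimes\R$ \emph{regular} for $\Theta$ if $w_h\neq0$ on all bounded edges, and the vectors $(w_h,s_h)$ of two adjacent wild bounded edges are never parallel. A point off the walls is regular for all admissible types. Indeed, by \eqref{eq:deg} no two-valent vertex lies on a tame edge or end. At a wild two-valent vertex the determinant of the two vectors is $\pm r_vw_h$. At other vertices it is the equation of a slope wall.

\begin{lemma}\label{lem:rank}
The rank of $L_\x$ on $\sigma_\Theta$ is the same for all $\x$ that are regular for $\Theta$.
\end{lemma}

\begin{proof}
Put $d_e=(w_h,s_h)$ for $e=\{h,h'\}$. The kernel of $L_\x$ is the space of assignments $v\mapsto(\alpha(v),\delta(v))\in\R^2$ whose difference along each bounded edge $e$ lies in $\R d_e$, with $\delta=0$ at tame vertices and $\alpha=0$ at $q_1,\dots,q_j$. The last two conditions confine the value at $v$ to a coordinate subspace $A_v$.

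Root the tree. Let $\Lambda_v$ be the solution space for the subtree below $v$, and $P_v\subset\R^2$ its image under evaluation at $v$. With $v'$ running over the children of $v$, and $e$ the edge from $v$ to $v'$,
\begin{gather*}
P_v=A_v\cap\bigcap_{v'}(P_{v'}+\R d_e),\\
\dim\Lambda_v=\dim P_v+\sum_{v'}\big(\dim\Lambda_{v'}+1-\dim(P_{v'}+\R d_e)\big).
\end{gather*}
Each $P_{v'}+\R d_e$ is $\R d_e$ or $\R^2$. So $P_v$ is $0$, $\R^2$, an axis, or the line of an edge at $v$. For regular $\x$, tame edges are horizontal, and a wild edge is parallel to no axis and to no adjacent edge. By induction, the case that occurs at each vertex is independent of $\x$, and hence so is $\dim\Lambda_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
By Lemma \ref{lem:rank}, each $\det_\sigma$ vanishes identically or has no zero on $\mathfrak{c}$. Only cones of the second kind contribute to \eqref{eq:formula}. Given $\x^0\in\mathfrak{c}$, choose $\tau^0$ outside the images under $L_{\x^0}$ of their boundaries. For $(\x,\tau)$ near $(\x^0,\tau^0)$, the set of contributing cones and the signs of their determinants are constant. They are also unchanged when $\x$ is multiplied by a positive number.

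So $\bH_k$ agrees with a homogeneous polynomial of degree $n-3-k$ at the points of $\cH_\uu$ in an open cone around $\x^0$. The points of $\cH_\uu$ in any open cone are Zariski dense, so these polynomials agree on overlaps. Since $\mathfrak{c}$ is connected, they all coincide.
\end{proof}

\section{Tropical Hurwitz Loci}\label{sec:trop}

To make \eqref{eq:formula} explicit, it remains to find the weights of $\cZ$. For a vertex of an admissible type put
\[
d_v=r_v+\sum_{h\text{ at }v}\lceil s_h/p\rceil-\begin{cases}1&v\text{ tame},\\2&v\text{ wild},\end{cases}
\]
and call $v$ \emph{rigid} if $d_v=0$. Each wild end and each wild bounded edge adds $1$ to the sum of all $\lceil s_h/p\rceil$. Since a tree has one more vertex than bounded edges,
\begin{equation}\label{eq:dim}
\dim\sigma_\Theta=\#\{\text{tame bounded edges}\}+\#\{\text{wild vertices}\}=n-3-\sum_v d_v.
\end{equation}

\begin{defn}\label{def:N}
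The multiplicity $N_v$ of a rigid vertex is defined as follows.
\begin{enumerate}
\item A tame vertex with three tame flags and one label has $N_v=1$.
\item Any other rigid tame vertex has no label, one wild flag of slope $0<s<p$, and tame flags with residues $u_0,\dots,u_s$. Then $N_v=\sT(u_0,\dots,u_s)$, where $\sT(u,-u)=1$ and, for $s\geq2$,
\begin{equation}\label{eq:T}
\sT(u_0,\dots,u_s)=\sum_{\substack{i\geq2\\u_0+u_i\neq0}}\sT(u_0+u_i,u_1,\dots,\widehat{u_i},\dots,u_s)-\sum_J(|J|-1)\,\sT(u|_J)\,\sT(u|_{J^c}).
\end{equation}
Here $J$ runs over the nonempty subsets of $\{2,\dots,s\}$ with $u_J=0$.
\item Let $v$ be wild and $p$ odd. Form a list $a_1,\dots,a_N\in\{1,\dots,p-1\}$ from the residue of $-s_h$ for each flag and the number $p-2$ for each label. Then
\begin{equation}\label{eq:inv}
N_v=(N-3)!\,\dim\big(V_{a_1}\otimes\cdots\otimes V_{a_N}\big)^{SL_2},
\end{equation}
where $V_a$ is the irreducible $a$-dimensional representation of $SL_2(\mathbb{C})$. If $v$ is wild and $p=2$, then $N_v=1$.
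\end{enumerate}
\end{defn}

Consider the integer linear forms $s_h\ell_e+\delta(v)-\delta(v')$, one for each wild bounded edge $e$ from $v$ to $v'$. Their variables are all lengths $\ell_e$ and the values of $\delta$ at wild vertices. They define a lattice map whose kernel is the lattice of $\sigma_\Theta$. Its cokernel is a quotient of $\prod_e\Z/s_h\Z$, so it has finite order $\iota_\Theta$ prime to $p$.

\begin{thm}\label{thm:weights}
The maximal cones of $\cZ$ are the cones of the admissible types whose vertices are all rigid and for which $\iota_\Theta\prod_vN_v\neq0$. This number is the weight of $\sigma_\Theta$.
\end{thm}

\begin{proof}
Combine \eqref{eq:dim} with Lemmas \ref{lem:rigid}, \ref{lem:mult} and \ref{lem:count}.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $S_v\neq\emptyset$ then $d_v\geq0$. If $d_v=0$ then $S_v$ is finite and reduced, and for odd $p$ the points $q_i$ are distinct.
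\end{lemma}

\begin{proof}
Let $\eta$ be a local form, and $D$ the set of the points $y_h$ and $q_i$. Define divisors $A,A'$ supported on $D$ by $A_y=\ord_y\eta+1$ and $A'_y=\lceil A_y/p\rceil$. Then $\deg A=|D|-2>0$, so $H^0(\cO(-A))=0$ and $\deg A'\geq1$.

Suppose we are given a rational function $\beta_y$ for each $y\in\PP^1$, regular at $y$ for almost all $y$, with $\ord_yd\beta_y\geq\ord_y\eta$. The terms of $\beta_y$ of order less than $A_y$ form a $p$-th power $b_y^p$. The principal parts $b_y$ define a class $o(\beta)\in H^1(\cO(-A'))$. It is additive in $\beta$, and $o(c^p\beta)=c\,o(\beta)$. It vanishes exactly when some rational function $b$ satisfies $\ord_y(\beta_y-b^p)\geq A_y$ for all $y$.

If $v$ is wild, write $\eta=dF$. Then $o(F)\neq0$, since otherwise $F-b^p\in H^0(\cO(-A))=0$. Hence $\deg A'\geq2$. For any $v$, a point where $m$ of the $q_i$ coincide contributes $\lceil(m+1)/p\rceil\leq m$ to $\deg A'$. Therefore $d_v\geq0$.

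Now let $d_v=0$. Then $\deg A'$ is $1$ for tame $v$ and $2$ for wild $v$, and each $m$ equals $1$ unless $p=m=2$. In the exceptional case $v$ is wild, and \eqref{eq:deg} gives $\val(v)+r_v/2=3$. So $\eta=z^{s-1}(z-q_1)(z-q_2)\,dz$ with $s$ odd, and $S_v$ is the reduced point $q_1=q_2$.

In all other cases, take a tangent vector $(\dot y)_{y\in D}$ to $S_v$, and let $\dot\eta$ be the variation of $\eta$. It is exact, say $\dot\eta=dG$; for tame $v$ take $G=-\sum u_h\dot y_h/(z-y_h)$. Put $\xi_y=\dot y\,\partial_z$ for $y\in D$, and $\xi_y=0$ elsewhere. The functions $\beta_y=G+\eta(\xi_y)$ satisfy $\ord_yd\beta_y\geq\ord_y\eta$, because the terms caused by the motion of $y$ cancel.

If $v$ is tame, then $H^1(\cO(-A'))=0$. If $v$ is wild, this group is spanned by $o(F)$, and we can subtract a multiple of $F$ from $G$. Either way we may assume $o(\beta)=0$. Then $(b^p-G)/\eta$ is a regular vector field on $\PP^1$ that agrees with $\xi_y$ at each $y\in D$. So the tangent vector is zero.
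\end{proof}

\begin{lemma}\label{lem:mult}
If $\Theta$ is admissible and all its vertices are rigid, then $\sigma_\Theta$ has weight $\iota_\Theta\prod_v|S_v|$ in $\cZ$.
\end{lemma}

\begin{proof}
Fix a strictly positive $\ell\in\sigma_\Theta$. Over $U$, take the form with divisor $\sum q_i-\sum_{\rm tame}y_i$, normalized to have residue $u_i$ at one chosen tame point. Over $Z$ it equals $\omega$. Its reductions $\eta_v=\theta_v\,dz$ are defined over $\init_\ell U$ and satisfy \eqref{eq:match}. Let $Y\subset\init_\ell U$ be the subscheme where they are local forms.

The partial fraction expansion and \eqref{eq:ode} hold on $Z_K$. So they hold on its flat closure over the valuation ring, whose special fiber is $\init_\ell Z$. Reducing them as in Lemma \ref{lem:red} gives an inclusion of schemes $\init_\ell Z\subset Y$.

Over a point of $\prod S_v$, the scheme $Y$ is cut out by the equations \eqref{eq:match} of the wild edges. The unknowns are the $\nu_e$ and the scalings of the wild $\eta_v$. These equations are binomial, and their exponent matrix is the lattice map defining $\iota_\Theta$. Since $p\nmid\iota_\Theta$, the scheme $Y$ is a reduced union of $\iota_\Theta\prod|S_v|$ translates of a torus. By Lemma \ref{lem:lift} all its points lie in $\init_\ell Z$. Hence $\init_\ell Z=Y$.
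\end{proof}

\begin{lemma}\label{lem:count}
Every rigid vertex satisfies $|S_v|=N_v$.
\end{lemma}

\begin{proof}
Case (1) of Definition \ref{def:N} is clear, and so is case (2) for $s=1$. For $p=2$, a rigid wild vertex is either the two-valent vertex met in Lemma \ref{lem:rigid}, or trivalent without labels. In the second case $\theta_v$ is a square, so the form is exact. We may thus assume that $p$ is odd.

Multiplying by a $p$-th power preserves exactness. So for a rigid wild vertex, $|S_v|$ is the number $\sE(a_1,\dots,a_N)$ of points of $M_{0,N}$ at which $\prod(z-y_i)^{-a_i-1}dz$ is exact. Rigidity means $\sum(a_i+1)=2p+2$. For $N=3$ we can arrange that the form has a single pole, of order at most $p$. Hence $\sE=1$, in agreement with \eqref{eq:inv}.

\emph{A special vertex.} Consider exact forms with $m\geq2$ poles, of orders $a_i+1\geq2$, a simple zero, and one more point of order $s-1$, where $s=\sum(a_i+1)-2<p$. Choose a primitive $F$ of degree $\sum a_i=s+2-m$ that vanishes at the last point. Since $s<p$, it vanishes there to order $s$. So $m=2$, and placing this point at infinity gives $F=c\,(z-y_1)^{-a_1}(z-y_2)^{-a_2}$. Thus
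\begin{equation}\label{eq:special}
\text{there is one such configuration if $m=2$, and none if $m\geq3$.}
\end{equation}

\emph{Balancing.} Let $\rho$ be an admissible type with one vertex $v$ having $d_v=1$, and all others rigid. Resolving a vertex increases the middle term of \eqref{eq:dim}. So the maximal cones around $\sigma_\rho$ arise by resolving $v$ alone, adding one tame edge or one wild vertex. Choose four flags or labels at $v$, at most one of them a label. Their cross-ratio extends to a unit on $U$, whose valuation is a linear function vanishing on $\sigma_\rho$.

For a splitting of the four into two pairs, evaluate the distance between the pairs on each primitive normal vector, and sum with weights. By the balancing condition, the result does not depend on the splitting.

Below, a \emph{tail} on a flag of slope $0<s<p$ is a chain of $s-1$ two-valent vertices with one label each, followed by a wild end. Each of these vertices is rigid with count $1$.

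\emph{Tame vertices.} Let $2\leq s<p$. Let $v$ have ends with residues $u_0,\dots,u_s$, a label $q$, and a tail on a flag $h$ of slope $s-1$. By \eqref{eq:special}, only three kinds of resolution contribute.
\begin{itemize}
\item The label $q$ splits off with two ends $i,i'$ such that $u_i+u_{i'}\neq0$.
\item The label $q$ moves onto the tail, leaving the vertex whose count we want.
\item A new wild vertex carries $q$ and $h$, and is joined to two tame vertices with sets of ends $J$ and $J^c$, where $u_J=0$.
\end{itemize}
In the last case the two new edges satisfy $(|J|-1)\ell_J=(|J^c|-1)\ell_{J^c}$. So $\ell_{J^c}=|J|-1$ on $\iota$ times the primitive normal vector. Comparing the splittings $\{q,h\}|\{0,1\}$ and $\{q,0\}|\{h,1\}$ shows that the counts satisfy \eqref{eq:T}.

\emph{Wild vertices.} Let $N\geq4$, $1\leq a_i\leq p-1$ and $\sum(a_i+1)=2p+3$. Let $v$ be wild, with one label $q$ and slopes $p-a_1,p-a_2,-a_3,\dots,-a_N$. Attach tails to the first two flags. To the $i$-th flag, for $i\geq3$, attach a tame vertex with $a_i+1$ ends of residues $1,\dots,1,-a_i$. Its count is nonzero, as the form $d\log(1-z^{-a_i})$ shows.

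A resolution $\Theta$ splits off $q$ with a set $J$ of flags. By the snake lemma, the new edge has length $\iota_\rho/\iota_\Theta$ on the primitive normal vector, so the indices cancel from the balancing condition. The two new vertices are rigid exactly when $s=\sum_{i\in J}(a_i+1)-2$ satisfies $0<s<p$. The vertex without $q$ then has the list $(s,(a_i)_{i\notin J})$. By \eqref{eq:special} and the case $N=3$, the vertex with $q$ has count $1$ if $|J|\leq2$, and $0$ otherwise. Comparing $\{q,1\}|\{2,3\}$ with $\{q,2\}|\{1,3\}$ gives
\begin{multline}\label{eq:E}
\sE(a_1-1,a_2,\dots)+\sum_{i\geq4}\sE(a_1+a_i,a_2,\dots,\widehat{a_i},\dots)\\
=\sE(a_1,a_2-1,\dots)+\sum_{i\geq4}\sE(a_1,a_2+a_i,\dots,\widehat{a_i},\dots).
\end{multline}
Here $\sE$ is read as zero if an entry is $0$ or at least $p$.

The expression \eqref{eq:inv} vanishes in the same cases. Indeed $V_0=0$, and a highest weight of at least $p-1$ exceeds the sum of the others. With $V_{-a}=-V_a$, the Clebsch--Gordan rule gives
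\[
V_{a-1}V_b-V_aV_{b-1}=V_{a-b},\qquad V_{a+c}V_b-V_aV_{b+c}=-V_{a-b}V_c .
\]
Each sum in \eqref{eq:E} has $N-3$ terms, so \eqref{eq:inv} also satisfies \eqref{eq:E}.

By induction on $N$, the difference between $\sE$ and \eqref{eq:inv} is unchanged when a unit is moved from the first entry to another entry smaller than $p-1$. Such an entry always exists, since the entries add up to at most $2p-2$. Eventually the first entry is $0$, and the difference vanishes.
\end{proof}

\begin{rem}
Formula \eqref{eq:inv} contains two familiar counts. For $N=4$ and all $a_i=(p-1)/2$, exactness is the vanishing of the Hasse invariant, and we recover the $(p-1)/2$ supersingular Legendre parameters \cite{Ig}. For $N=p+1$ and all $a_i=1$ we get $(p-2)!$, the number of orderings of $\PP^1(\mathbb{F}_p)$ up to $PGL_2(\mathbb{F}_p)$. These correspond to the exact form $dz/(z^p-z)^2$.
\end{rem}

\subsection{Example: Hurwitz Curves}\label{ex}

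Let $n=5$ and $k=1$. Assume that $\{1,2\}$ and $\{3,4,5\}$ are the only proper nonempty subsets with $u_I=0$; for instance, take $\uu=(1,-1,2,3,-5)$ with $p\geq7$. Then $\cZ$ has three kinds of rays.
\begin{enumerate}
\item[(a)] A single tame edge.
\item[(b)] The edge $12|345$, with two labels at its midpoint and one at the vertex $345$.
\item[(c)] The same edge, with all three labels one third of the way from $345$ to $12$.
\end{enumerate}
A ray of kind (b) lies on four maximal cones, all of weight one. Three of them resolve the vertex $345$ by a tame edge. In the fourth, the third label slides along the wild edge until it meets the other two in the ray (c). This cone is contracted by $\ft$ and has no counterpart over $\mathbb{C}$.

\section{Tropical-Classical Correspondence}

For $j\leq r$, define the \emph{tropical Hurwitz cycle} by
\[
\bH_k^{\rm trop}(\x)=\frac{1}{(r-j)!}\,\ft_*\big(L_\x^*(\tau)\cdot\cZ\big)\subset\mathcal{M}_{0,n}.
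\]
By Theorem \ref{thm:weights} it is a purely combinatorial object.

\begin{cor}\label{cor:corr}
For every $\x\in\cH_\uu$, the class $\bH_k(\x)$ is determined by the equalities
\[
\deg\big(\Delta_{I_1}\cdots\Delta_{I_k}\cdot\bH_k(\x)\big)=\deg\big(\varphi_{I_1}\cdots\varphi_{I_k}\cdot\bH_k^{\rm trop}(\x)\big).
\]
The polynomials of Theorem \ref{thm:poly} depend on $\uu$ only through $p$ and the collection of subsets $I$ with $u_I=0$.
\end{cor}

\begin{proof}
By \eqref{eq:B}, \eqref{eq:formula} and the projection formula, both sides equal the degree of $L_\x$ on $\varphi_{I_1}\cdots\varphi_{I_k}\cdot\cZ$, divided by $(r-j)!$. Admissibility, $\iota_\Theta$ and $N_v$ depend only on the data named.
\end{proof}

\begin{lemma}\label{lem:cut}
Cut a type of $\cZ$ at a tame bounded edge, into types $\Theta_1$ and $\Theta_2$. Then $\sigma_\Theta=\sigma_{\Theta_1}\times\sigma_{\Theta_2}\times\R_{\geq0}$ and $B_{\sigma_\Theta}=B_{\sigma_{\Theta_1}}\boxtimes B_{\sigma_{\Theta_2}}$.
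\end{lemma}

\begin{proof}
Since $\delta$ vanishes on the edge, the conditions on its two sides are independent, and $\iota_\Theta=\iota_{\Theta_1}\iota_{\Theta_2}$. By Theorem \ref{thm:weights}, the star of the ray of this edge in $\cZ$ is the product of the weighted fans of the two sides. On this star, $\varphi_I$ induces the function of the pullback of $\Delta_I$ under the gluing map. Weights of tropical products are computed locally, so $B_{\sigma_{\Theta_1}}\boxtimes B_{\sigma_{\Theta_2}}$ satisfies \eqref{eq:B}.
\end{proof}

\begin{rem}
Suppose that all indices are tame. A type without wild edges has $r_v=\val(v)-2$, and $B_\sigma=\prod_v r_v!\cdot\Delta_\Gamma$ by Lemma \ref{lem:cut}. It contributes to \eqref{eq:formula} when $q_1,\dots,q_j$ lie on distinct vertices, in an order compatible with the signs of the $w_h$. Let $m(\Gamma)$ be the number of such orders. The other labels can be placed in $k!/\prod(r_v-1)!$ ways, so these types contribute
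\[
\sum_{\Gamma\text{ with tame edges}}m(\Gamma)\prod_e|w_e|\prod_v(\val(v)-2)\,\Delta_\Gamma .
\]
If no proper subsum of $\x$ is divisible by $p$, there are no other types, and we recover the formula of \cite{BCM}.

For $k=0$ the other types never contribute. A wild vertex where $\delta$ is maximal carries at least two labels by \eqref{eq:deg}, so $\det_\sigma=0$. For odd $p$ and $\x=(p-1,1,1-p,-1)$ we find $p-2$ covers instead of $2p-2$, in agreement with \cite[Theorem 1.1]{BO}.
\end{rem}

\subsection{Hurwitz Curves Continued}

In the example of Section \ref{ex} we have $j=2$, and $L_\x$ vanishes on the ray (c). For a ray (b), the class $B_\sigma$ is supported on $\Delta_{12}$ and has degree one against $\Delta_{34}$, so it equals $\Delta_{12}$. Exactly one labelling of this ray contributes, with determinant $\pm(x_1+x_2)$. Hence
\begin{equation}\label{eq:example}
\bH_1(\x)=|x_1+x_2|\,\Delta_{12}+2\sum_{|I|=2,\ I\neq\{1,2\}}|x_I|\,\Delta_I .
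\end{equation}
Over $\mathbb{C}$ the first coefficient is twice as large.

\section{Wall Crossings}

Let $2\leq|I|\leq n-2$ and $u_I\neq0$, and put $\epsilon=x_I$. The wall $W_I$ is not a slope wall. Indeed, $s'x_J-sx_{J'}$ is proportional to $x_I$ only if $J\cup J'$ is $I$ or $I^c$, which would force $u_I=0$.

Let $\x^0\in W_I$ lie on no other wall. Let $\bH_k^\pm$ be the polynomials of the two chambers adjacent to $\x^0$, on which $\pm\epsilon>0$. The walls for $(\x_I,-\epsilon)$ and $(\x_{I^c},\epsilon)$ pull back to walls for $\x$ other than $W_I$. So $(\x^0_I,0)$ and $(\x^0_{I^c},0)$ lie in chambers, and we use the polynomials of those chambers below.

\begin{thm}\label{thm:wc}
If $u_I\neq0$, then
\[
\bH_k^+(\x)-\bH_k^-(\x)=\epsilon\sum_{k_1+k_2=k}\binom{n-2-k}{|I|-1-k_1}\,\bH_{k_1}(\x_I,-\epsilon)\boxtimes\bH_{k_2}(\x_{I^c},\epsilon),
\]
where $0\leq k_1\leq|I|-2$ and $0\leq k_2\leq|I^c|-2$.
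\end{thm}

\begin{proof}
We adapt the cutting and gluing argument of \cite{BCM} to \eqref{eq:formula}. Take $\x$ near $\x^0$ and $\tau$ general. If a type has no edge separating $I$ from $I^c$, then $\x^0$ is regular for it. By Lemma \ref{lem:rank} it contributes the same polynomial on both sides.

Otherwise there is exactly one such edge $e$, and it is tame. Cut it, to obtain cones $\sigma_1,\sigma_2$ whose types carry $j_1$ and $j_2$ of the labels $q_1,\dots,q_j$. If some $j_i$ is zero, then $\ell_e$ does not affect $L_\x$, and $\det_\sigma=0$. A kernel vector on $\sigma_i$ extends to one on $\sigma$ by adjusting $\ell_e$. So a contributing type has $\dim\sigma_i=j_i-1$, and its matrix is block triangular:
\[
|{\det}_\sigma|=|\epsilon|\,|{\det}_{\sigma_1}|\,|{\det}_{\sigma_2}|.
\]

The type contributes when both halves contribute for their parts of $\tau$ and the resulting length $\ell_e$ is positive. Now $\epsilon\ell_e$ is the difference of the values of $\alpha$ at the endpoints of $e$. This difference is determined by the two halves, and it is nonzero at $\x^0$ because $\tau$ is general. So each contributing pair of halves appears on exactly one side of the wall. In both cases it enters $\bH_k^+-\bH_k^-$ with the factor $\epsilon$.

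Let $r_1,r_2$ be the total numbers of labels on the halves. The labels can be distributed in $\binom{j}{j_1}\binom{r-j}{r_1-j_1}$ ways. The second factor converts $1/(r-j)!$ into $1/\big((r_1-j_1)!\,(r_2-j_2)!\big)$. Since $j_1=|I|-1-k_1$, Lemma \ref{lem:cut} completes the proof.
\end{proof}

The hypothesis $u_I\neq0$ is needed. In \eqref{eq:example} the jump across $W_{\{1,2\}}$ is $2\epsilon\Delta_{12}$, whereas $\bH_0(x_1,x_2,-\epsilon)=0$.

\subsection{New Walls}

The slope walls cannot be omitted from Theorem \ref{thm:poly}.

\begin{prop}\label{prop:new}
Let $p\geq5$, $n=10$ and $k=3$. Suppose that all indices are tame, and that $\uu$ has sum zero on each of $I=\{1,2,3\}$, $J=\{4,5,6\}$, $\{7,8\}$ and $\{9,10\}$. Let $\x^0$ be a general point of the wall $x_I=x_J$ with $x^0_I>0$ and $x^0_7+x^0_8>0$. Then the two chambers adjacent to $\x^0$ have different polynomials.
\end{prop}

\begin{proof}
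Here $r=8$ and $j=5$. Consider the following type. A wild vertex carries $q_7,q_8$ and has slopes $-1,-1,-1,3$. Its first three edges lead to tame vertices with ends $I$, $J$ and $\{9,10\}$, of which the first two carry $q_1$ and $q_2$. The fourth edge starts a chain of three two-valent vertices, carrying $q_3$, then $q_4$, then $q_5$ and $q_6$. The chain ends at a tame vertex with ends $7,8$.

The first three edges have a common length $\ell$. Together with the first three lengths $m_1,m_2,m_3$ of the chain, it gives coordinates $\sigma\cong\R^4_{\geq0}$. Put $w=x_7+x_8$ and $\gamma=x_J-x_I$. The values of $\alpha$ at $q_1,\dots,q_5$ are
\[
x_I\ell,\quad x_J\ell,\quad wm_1,\quad w(m_1+m_2),\quad w(m_1+m_2+m_3).
\]
So $\det_\sigma=\pm\gamma w^3$. If $0<\tau_2<\dots<\tau_5$, then $\sigma$ contributes whenever $\gamma$, $x_I$ and $w$ are positive.

The form $d\big(1/\prod_{i=1}^3(z-y_i)\big)$ shows that every configuration of four points carries a local form at the central vertex. A general configuration does so at each of the other vertices. By Lemma \ref{lem:lift}, the effective cycle representing $B_\sigma$ contains a three-dimensional boundary stratum. Hence $B_\sigma\neq0$.

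Near $\x^0$, the cones with nonzero determinant at $\x^0$ contribute a single polynomial $Q$ to \eqref{eq:formula}. Let $R(\x)$ be the degree of $\bH_3(\x)-Q(\x)$ with respect to an ample class. The remaining terms of \eqref{eq:formula} are effective, and their determinants are divisible by $\gamma$. So there are constants $c,C>0$ such that, near $\x^0$, we have $0\leq R\leq C|\gamma|$ and $R\geq c\gamma$. These inequalities hold first on the dense set of rays through $\cH_\uu$, and then by continuity. If the two polynomials agreed, $R$ would be a polynomial that is nonnegative near $\x^0$ and vanishes on the wall. It would then be divisible by $\gamma^2$, contradicting $R\geq c\gamma$.
\end{proof}

\subsection{Higher Genus}

Let $D_g(\x)\subset M_{g,n}$ be the substack on which $\cO(\sum x_iy_i)$ is trivial. Its closure is the genus $g$ Hurwitz cycle with no simple branch point fixed. No choice of walls and period makes it piecewise polynomial on residue classes.

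\begin{prop}\label{prop:genus}
Let $g\geq2$, $n=g+1$ and $N\geq1$. On the residue class of $(0,1,0,\dots,0,-1)$ modulo $pN$, the class $[\overline{D_g(\x)}]$ is not polynomial on any open cone of $\cH\otimes\R$.
\end{prop}

\begin{proof}
For any nonzero $\x'$ of length $m$ we have $\dim D_g(\x')\leq2g-3+m$. To see this, extract $p$-th roots of the function $f$ until $df\neq0$. First order deformations of the pointed curve with its function are then sections of the cokernel of $df/f:T_C(-\sum y_i)\to\cO_C$. This cokernel has length $2g-2+m$, and one dimension is accounted for by rescaling $f$.

Shrink the cone so that no proper subsum of $\x$ vanishes. Let $(C,y)$ be the geometric generic point of $M_{g,1}$, and consider the map
\[
F_\x:C^g\to\operatorname{Jac}(C),\qquad(y_1,\dots,y_g)\mapsto\sum_{i\leq g}x_i(y_i-y),
\]
which has degree $g!\prod_{i\leq g}x_i^2$. Its zero fiber contains the point $o=(y,\dots,y)$ and the fiber of $D_g(\x)\to M_{g,1}$, which is finite by the dimension bound. Any other point would give a point over $(C,y)$ of some $D_g(\x')$ with $m\leq g$. This is impossible, since $2g-3+m<\dim M_{g,1}$. So $\overline{D_g(\x)}$ has degree $g!\prod_{i\leq g}x_i^2-\lambda(\x)$ over $\overline M_{g,1}$, where $\lambda(\x)$ is the length of the zero fiber at $o$. It suffices to show that $\lambda$ is not polynomial.

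Multiplication by $p^s$ factors through the $s$-th power of Frobenius. So it pulls the maximal ideal at the origin back into its $p^s$-th power. This has two consequences. First, if $p^s\mid x_1$, restricting to the first factor of $C^g$ gives $\lambda(\x)\geq p^s$. Second, if $p^s>\lambda(\x)$ and $\x'\equiv\x\pmod{p^s}$, then $F_\x$ and $F_{\x'}$ define the same ideal at $o$, by Nakayama's lemma. By the second fact, a polynomial equal to $\lambda$ would be constant on a Zariski dense set. By the first, it would be unbounded.
\end{proof}

\end{document}
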